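\documentclass[12pt,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\hX}{\widehat{\mathcal{X}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\tmix}{t_{\mathrm{mix}}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Non-backtracking walks with arbitrary degrees]{Mixing of non-backtracking random walks on random graphs with arbitrary degrees}
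\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the worst-case distance to equilibrium of the non-backtracking random walk on the configuration model, up to an arbitrarily small error and a shift by a bounded number of steps, for every degree sequence with minimum degree at least three. Nothing is assumed about the maximum degree or the moments of the degrees. The answer is the tail of a first-passage time for a product of independent degrees, delayed by the time needed to leave the thinnest neighbourhood in the graph. This yields necessary and sufficient conditions for cutoff and for a Gaussian profile. With a larger shift, the result also covers vertices of degree two, provided the other vertices carry $N^{1-o(1)}$ of the $N$ half-edges. Such vertices can change the mixing time at leading order.
\end{abstract}

\maketitle

\section{Introduction}

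\subsection{Setting}
Let $V$ be a finite set of vertices with degrees $\deg(v)\ge2$, whose sum $N$ is even. Each vertex $v$ carries $\deg(v)$ \emph{half-edges}, and $\cX$ is the set of all half-edges. Two distinct half-edges at the same vertex are \emph{neighbours}. We write $d(x)$ for the number of neighbours of $x$. We also write $d(v)=\deg(v)-1$ for a vertex $v$. The \emph{configuration model} is the multigraph $G$ whose edges are the pairs of a uniformly random pairing $\pi$ of $\cX$.

The \emph{non-backtracking random walk} (\textsc{nbrw}) $(X_t)$ jumps from $x\in\cX$ to a uniform neighbour of $\pi(x)$. Its transition matrix $P$ is doubly stochastic. Set
\[
\cD_x(t):=\sum_{y\in\cX}\Big(\frac1N-P^t(x,y)\Big)_+,\qquad \cD(t):=\max_x\cD_x(t),
\]
and $\tmix(\eps):=\inf\{t\in\N:\cD(t)<\eps\}$. Both $\cD_x$ and $\cD$ are non-increasing. A component of $G$ in which all degrees equal two is a cycle, on which the walk is deterministic. Half-edges in such components are excluded from the maximum.\footnote{Their proportion is at most $\cD(t)$ for every $t$, so Theorem \ref{thm:main} shows that it tends to $0$.} If all degrees are at least three, nothing is excluded.

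We consider a sequence of degree sequences with $N\to\infty$, and \emph{whp} means with probability tending to one. There is \emph{cutoff} if, for some deterministic $t_N\to\infty$, we have $\tmix(\eps)/t_N\to1$ in probability for every $\eps\in(0,1)$.

\subsection{Results}
Let $D$ be the number of neighbours of a uniformly chosen half-edge, and put
\[
p:=\PP(D=1),\qquad \kappa:=\frac1{1-p}.
\]
Our only assumption, in force throughout the paper, is
\begin{equation}\label{assume}
\kappa=N^{o(1)}.
\end{equation}
It holds automatically if all degrees are at least three, since then $\kappa=1$.

The answer involves three quantities. The first is a passage time. With $D_1,D_2,\dots$ independent copies of $D$, let
\[
\tau:=\min\Big\{t\in\N: D_1\cdots D_t\ge\frac N{\log N}\Big\},\qquad F(u):=\PP(\tau>u)\quad(u\in\mathbb R).
\]
Next, let $\widehat D$ be $D$ conditioned on $D\ge2$. Let $(Z_k)$ be a Galton--Watson process with $Z_0=1$ and offspring law that of $\widehat D$, and set
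\[
h:=\max\Big\{k\ge0:\ \PP(Z_k\le\log N)\ge\frac1N\Big\}.
\]
Note that $0\le h\le\log_2\log N$. Finally, with the convention $1/\log(1/0)=0$, let
\[
\ell:=\frac{\log N}{\log(1/p)}.
\]
Errors in time will be measured in units of $\gamma:=\kappa\log(2+\ell)$.

\begin{theorem}[Distance to equilibrium]\label{thm:main}
For every $\eps>0$ there is a constant $C=C(\eps)$ such that whp, for all $t\in\N$,
\[
F(t-\ell-h+C\gamma)-\eps\ \le\ \cD(t)\ \le\ F(t-\ell-h-C\gamma)+\eps .
\]
In particular, for every degree sequence with minimum degree at least three, whp, for all $t\in\N$,
\[
\PP(h+\tau>t+C)-\eps\ \le\ \cD(t)\ \le\ \PP(h+\tau>t-C)+\eps .
\]
\end{theorem}

Let $\mu$ and $\sigma^2$ be the mean and variance of $\log D$, and define
\[
t_\star:=\ell+h+\frac{\log N-\log\log N}{\mu},\qquad \omega_\star:=\sqrt{\frac{\sigma^2\log N}{\mu^3}} .
\]

\begin{corollary}[Criterion for cutoff]\label{cor:cutoff}
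For each $\eps\in(0,1)$, we have $\tmix(\eps)=t_\star+O_\PP(\omega_\star+\gamma)$. There is cutoff if and only if $1+\omega_\star\ll t_\star$.
\end{corollary}

Write $\Phi(\lambda)$ for the probability that a standard normal variable exceeds $\lambda$.

\begin{corollary}[Criterion for a Gaussian profile]\label{cor:gauss}
Suppose that $\omega_\star\gg\gamma$. (For minimum degree at least three, this just says $\omega_\star\to\infty$.) Then
\[
\frac{\tmix(\eps)-t_\star}{\omega_\star}\xrightarrow{\ \PP\ }\Phi^{-1}(\eps)\qquad\text{for all }\eps\in(0,1)
\]
if and only if, for every $\delta>0$,
\begin{equation}\label{lindeberg}
\EE\big[(\log D-\mu)^2\,;\,|\log D-\mu|>\delta\mu\omega_\star\big]=o(\sigma^2).
\end{equation}
\end{corollary}

\subsection{Comments}
Ben-Hamou and Salez \cite{BS} proved the Gaussian profile, centred at $\log N/\mu$, under four hypotheses:
\[
\min\deg\ge3,\quad \max\deg=N^{o(1)},\quad \omega_\star\gg\log\log N,\quad
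\frac{\EE|\log D-\mu|^3}{\sigma^3}\ll\sqrt{\frac{\log N}{\mu}} .
\]
The last one implies \eqref{lindeberg}, while the first and third give $t_\star=\log N/\mu+o(\omega_\star)$. So Corollary \ref{cor:gauss} contains their theorem. The bound on the maximum degree is not needed, although by Corollary \ref{cor:cutoff} it suffices for cutoff on its own, because $\sigma^2\le\mu\log\max\deg$. For $d$-regular graphs, $h+\tau=\log_{d-1}N+O(1)$, and we recover the bounded window of Lubetzky and Sly \cite{LS}.

The terms $\ell$ and $h$ come from the worst starting point. It lies at the beginning of a path of about $\ell$ vertices of degree two, followed by a tree which needs about $h$ generations to reach size $\log N$. To evaluate $h$, let $d$ be the smallest value of $\widehat D$ and let $q=\PP(\widehat D=d)$. Since $Z_k\ge d^k$ and $\PP(Z_k=d^k)\ge q^{d^k}$,
\[
\log_d\frac{\log N}{\log(\ee/q)}-1\le h\le\log_d\log N .
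\]
Here are four examples beyond the scope of \cite{BS}.
\begin{enumerate}
\item \emph{Degree two.} If $p$, $\mu$ and $\sigma$ converge, the limit of $p$ lies in $(0,1)$ and the degrees are bounded, then the profile is Gaussian with window of order $\sqrt{\log N}$, and
\[
t_\star\sim\Big(\frac1\mu+\frac1{\log(1/p)}\Big)\log N .
\]
\item \emph{Almost regular graphs.} Let all degrees be $3$ or $4$, with a proportion $q\sim\log\log N/\log N$ of the half-edges at cubic vertices. The profile is Gaussian with $\omega_\star\asymp\sqrt{\log\log N}$. However,
\[
t_\star-\frac{\log N}\mu\sim\Big(\frac1{\log2}-\frac1{\log3}\Big)\log\log N\gg\omega_\star ,
\]
so the centring $\log N/\mu$ is no longer correct.
\item \emph{Cutoff caused by the starting point.} Put half of the half-edges at cubic vertices and the rest at vertices of degree of order $\sqrt N$. Then $\log N/\mu$ is bounded, yet there is cutoff at $\log_2\log N$ with a bounded window.
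\item \emph{No cutoff.} Let all vertices be cubic except one, of degree $\sim N/\log N$. Then $\cD(\lfloor u\log N\rfloor)$ tends in probability to $\ee^{-u}$ for $0<u<1/\log2$, and to $0$ for $u>1/\log 2$.
\end{enumerate}

\begin{remark}[Power laws]
Let the degrees be independent samples from a non-degenerate law on $\{2,3,\dots\}$ with $\EE[\deg\log^2\deg]<\infty$, one of them being adjusted for parity. Almost surely, $\mu$ and $\sigma$ have positive limits, $\kappa$ is bounded, and $\log^2D$ is uniformly integrable. Hence Corollary \ref{cor:gauss} gives the Gaussian profile. This covers every power law with finite mean.
\end{remark}

\begin{remark}[Simple graphs]
If $\sum_v\deg(v)^2=O(N)$, the probability that $G$ is simple is bounded away from zero \cite{Janson}. All three results then hold for the uniform simple graph with the given degrees.
\end{remark}

\begin{remark}[What is not covered]
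Some condition on $p$ is necessary. Suppose that two vertices are cubic and all others have degree two. The three paths between cubic vertices then have lengths of order $N$, by Lemma \ref{lm:kernel} and its proof. The position at time $t$ is determined by the current path, its direction, and the number of crossings of each path. At time $N\log^2N$ this leaves only polylogarithmically many possibilities, so the walk has not mixed and the conclusion of Theorem \ref{thm:main} fails. We do not treat the range between this example and \eqref{assume}. Nor do we describe $\cD$ on time scales finer than $\gamma$.
\end{remark}

\subsection{Related work}
Cutoff for the simple and the non-backtracking walk on random regular graphs is due to Lubetzky and Sly \cite{LS}. For irregular degrees, the closest results to ours are the theorem of \cite{BS} quoted above and the independent work of Berestycki, Lubetzky, Peres and Sly \cite{BLPS}. The latter allows vertices of degree two when the starting point is typical, but needs a stronger bound on the maximum degree. The worst-case simple random walk was treated in \cite{BLP}, again with subpolynomial degrees. The \textsc{nbrw} has since been studied on dynamic graphs \cite{AGHH} and on graphs with two communities \cite{BH}.

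Cutoff at an entropic time also holds for sparse random digraphs and Markov chains \cite{BCS1,BCS2} and for permuted chains \cite{BP}. The last paper contains a chain without cutoff whose mechanism resembles that of our fourth example. Polynomially large degrees have been handled in other models: in-degrees of random digraphs in \cite{CCPQ}, and the simple random walk on preferential attachment graphs, with a window $O(\sqrt{\log N})$, in \cite{SY}. Long paths of degree-two vertices are known to govern the order of the mixing time of the simple random walk \cite{FR,BKW}; see \cite{ARY} for general degree sequences. The term $h$ is a relative of the $\log\log N$ term in the diameter of random graphs \cite{BV,CGH}.

From \cite{BS} we borrow the coupling with independent half-edges, the lower bound through heavy paths, and the idea of exploring according to weight. The reduction to roots comes from \cite{LS}. Applying an $L^2$ bound after discarding atypical trajectories is a standard device; see for instance \cite{BLPS,HO}. The concentration inequality is Talagrand's \cite{Tal}.

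\section{Proof outline}\label{sec:outline}

Fix $\eps\in(0,1/10)$. Below, $C$ denotes constants depending only on $\eps$, and $N$ is large. We write $\bP_x,\bE_x$ for the law of the walk given $\pi$, and $\PP,\EE$ for averages that include $\pi$. A \emph{path} is a possible trajectory $(x_0,\dots,x_k)$ of the walk. Its \emph{weight} is its probability $\prod_{i=1}^k1/d(x_i)$. Put
\[
L:=K(2+\ell)^2\log N,\qquad K:=(48/\eps)^2 .
\]
We shall use repeatedly that
\begin{equation}\label{params}
L=N^{o(1)},\quad\kappa\le2+\ell,\quad\gamma\le2\log(2+\ell)+o(\ell),\quad\frac{\log L}{\log(1/p)}\le C\gamma .
\end{equation}
Indeed, $\log(1/p)\ge1/\kappa$ gives $\ell\le\kappa\log N$, whence the first claim. If $p\le1/2$ then $\kappa\le2$, and otherwise $\kappa\le2\ell/\log N$. This gives the next two. For the last one, note that $\log\log N/\log(1/p)=\ell\log\log N/\log N$ is at most $1$ if $\ell\le\sqrt{\log N}$, and at most $2\gamma$ otherwise.

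Let $t=O(\kappa\log N)$ be a deterministic non-negative integer. We will prove that whp, for all $u\in\N$,
\begin{align}
\cD(u)&\ge F(t)-3\eps&&\text{if }u\le t+\ell+h-C\gamma,\label{lower}\\
\cD(u)&\le F(t)+7\eps&&\text{if }u\ge t+\ell+h+C\gamma.\label{upper}
\end{align}
These bounds imply Theorem \ref{thm:main}. To see this, let $t_i:=\min\{t\in\N:F(t)\le i\eps\}$ for the integers $1\le i<1/\eps$. The time $\tau$ is at most the time needed to see $\lceil\log_2N\rceil$ factors $D_j\geq 2$, so $t_i=O(\kappa\log N)$. Apply \eqref{upper} at each $t_i$ and \eqref{lower} at each $t_i-1$. As $F$ is monotone, the theorem follows with $8\eps$ in place of $\eps$.

The lower bound is obtained by exhibiting a slow starting point. The upper bound has three steps. First, we reveal only the paths from $x$ of weight at least $1/L$. There are few of them whatever the degrees, since a vertex of large degree ends the exploration. The walk leaves this region by time $\ell+h+C\gamma$. Second, a computation with two walks shows that, for a non-negligible set of completions of the pairing, $t+C\gamma$ further steps bring the distance down to about $F(t)$. Third, the squared influences of the unrevealed edges on $\cD_x$ add up to $O(\eps^2/\log N)$. This is just enough for Talagrand's inequality to give the same bound for all $x$ at once.

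\section{The lower bound}\label{sec:lower}

The pairing can be revealed one pair at a time, in any adapted order, and the unrevealed part stays uniform. We begin with a version of the coupling in \cite{BS}.

\begin{lemma}\label{lm:coupling}
Condition on at most $L^2$ revealed pairs. Run two walks $X,X'$, independent given $\pi$, for $T\le L^2$ steps from distinct unpaired half-edges. Outside an event of probability $O(L^4/N)$, every step crosses a new edge, and the variables $d(X_i),d(X_i')$, $1\le i\le T$, coincide with independent copies of $D$. Moreover, the probability that $X$ visits twice a vertex $v$ with $d(v)\le N^{2/3}$ is $O(L^4N^{-1/3})$.
\end{lemma}

\begin{proof}
At each step, propose a uniform $z\in\cX$ as the partner of the current half-edge, and a uniform neighbour $z'$ of $z$ as the next state. Then $z'$ is also uniform on $\cX$, and $d(z')$ has the law of $D$. The proposals can be accepted as long as neither $z$ nor $z'$ has been met before. Each of the $2T$ steps fails with probability $O(L^2/N)$. Finally, the visited vertices with $d(v)\le N^{2/3}$ carry $O(L^2N^{2/3})$ half-edges.
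\end{proof}

We now prove \eqref{lower}. Let $\hX$ be the set of half-edges at vertices of degree at least three, and $\widehat N:=|\hX|=N/\kappa$. Define
\begin{gather*}
r:=\Big\lceil\log_2\frac{4(2+\ell)}{\eps^2}\Big\rceil,\qquad k:=(h-2r)_+,\qquad m:=\eps^2\log N,\\
b:=\Big(\Big\lfloor\ell-3-\frac{\log L}{\log(1/p)}\Big\rfloor\Big)_+ .
\end{gather*}
By \eqref{params}, $b+k\ge\ell+h-C\gamma$.

Let $\alpha$ be the probability that a Galton--Watson process with the offspring law of $D$ has at most $m$ individuals in generation $k$. We claim that
\begin{equation}\label{alpha}
\alpha\ge N^{-2^{-r}}\ge\max\{N^{-1/8},p\}.
\end{equation}
The second inequality holds because $2^r\ge4(2+\ell)$. The first is trivial if $k=0$. Otherwise, $Z_h\ge2^rZ_{h-r}$, and $Z_{h-r}$ dominates a sum of $2^r$ independent copies of $Z_k$. Hence
\[
\frac1N\le\PP(Z_h\le\log N)\le\PP(Z_{h-r}\le m)\le\PP(Z_k\le m)^{2^r}\le\alpha^{2^r}.
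\]

The probability that $j$ successive pairings all lead to new vertices of degree two is
\begin{equation}\label{beta}
\beta_j:=\prod_{i=0}^{j-1}\frac{pN-2i}{N-1-2i}\quad(0\le j\le pN/2),
\end{equation}
and we set $\beta_j:=0$ for larger $j$. If $b\ge1$, then $\ell\geq4$ and $p\ge N^{-1/4}$, so $\beta_b\sim p^b$ and $\beta_{2b}\sim p^{2b}$. In that case $\widehat Np^b\alpha\ge\kappa^{-1}p^{b+1-\ell}\ge L/\kappa$. If $b=0$, then $\widehat N\alpha\ge N^{7/8-o(1)}$. In both cases,
\begin{equation}\label{many}
\beta_{2b}\sim\beta_b^2\qquad\text{and}\qquad\widehat N\beta_b\alpha\to\infty .
\end{equation}

For $x\in\hX$, let $J_x$ be the event that the first $b$ steps from $x$ lead to vertices of degree two. Let $I_x$ be the indicator that $J_x$ holds and that at most $m$ paths of length $b+k$ start at $x$. Put
\[
q_x:=\bP_x\Big(\prod_{i=b+k+1}^{b+k+t}d(X_i)<\frac N{\log N}\Big),\quad
Y_0:=\sum_{x\in\hX}I_x,\quad Y:=\sum_{x\in\hX}I_x\,(q_x-F(t)).
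\]

Fix distinct $x,x'\in\hX$. With probability $\beta_{2b}$, both $J_x$ and $J_{x'}$ hold and the two initial paths share no vertex of degree two. Condition on two such paths. They end at distinct unpaired half-edges. From each end in turn, reveal $k$ generations of descendants, and give up as soon as a generation is seen to exceed $m$. Generation sizes cannot decrease, so $I_xI_{x'}=0$ when we give up. This takes at most $2km$ pairings.

For each of these pairings, propose a uniform $z\in\cX$. Call the proposal bad if $z$ has already been met, or if $d(z)\le m$ and the vertex of $z$ has already been visited. The vertices of $x$ and $x'$ count as visited from the start. The probability that some proposal is bad is at most $N^{-1+o(1)}$. Any other proposal can be accepted, and either makes us give up or produces $d(z)$ new unpaired children.

Thus the two explorations are coupled with independent Galton--Watson trees. When both succeed, walks from $x$ and $x'$ are at distinct unpaired half-edges at time $b+k$, and Lemma \ref{lm:coupling} applies from there. So, up to errors of size at most $N^{-1+o(1)}$, the conditional means of
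\[
I_xI_{x'}\qquad\text{and}\qquad I_xI_{x'}(q_x-F(t))(q_{x'}-F(t))
\]
are $\alpha^2$ and $0$. These errors are $o(\alpha^2)$ by \eqref{alpha}. The same argument with one starting point gives $\EE Y_0\sim\widehat N\beta_b\alpha$.

The initial paths from $x$ and $x'$ can overlap only if $x'=x$, or if $x'$ is the other end of the same maximal path of degree-two vertices. Such terms contribute at most $2\EE Y_0$ to $\EE Y_0^2$ and to $\EE Y^2$. By \eqref{many}, therefore,
\[
\EE Y_0^2\sim(\EE Y_0)^2,\qquad\EE Y^2=o\big((\EE Y_0)^2\big).
\]
So whp $Y_0>0$ and $|Y|\le\eps Y_0$. Then some $x$ has $I_x=1$ and $q_x\ge F(t)-\eps$.

For this $x$, the quantity $\bE_x\prod_{i=1}^{b+k}d(X_i)$ is the number of paths of length $b+k$, which is at most $m$. By Markov's inequality, the product exceeds $\eps\log N$ with probability at most $\eps$. Hence, with probability at least $F(t)-2\eps$, the first $b+k+t$ steps form a path of weight greater than $1/(\eps N)$. There are at most $\eps N$ such paths. Testing against the set of their end points gives $\cD_x(b+k+t)\ge F(t)-3\eps$. This proves \eqref{lower}.

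\section{The upper bound}\label{sec:upper}

The \emph{kernel} of $G$ is obtained by deleting the cycle components and suppressing the remaining vertices of degree two. It is given by a pairing $\widehat\pi$ of $\hX$. Let $\lambda_e$ be the number of vertices suppressed on the kernel edge $e$. Observed at its visits to $\hX$, the walk is the \textsc{nbrw} $(\widehat X_k)$ on the kernel, whose transition matrix we call $\widehat P$. When $p=0$ the kernel is $G$ itself, and all arguments about the $\lambda_e$ can be skipped.

\begin{lemma}\label{lm:kernel}
The pairing $\widehat\pi$ is uniform. Given $\widehat\pi$, for distinct kernel edges $e_i$ and non-negative non-decreasing functions $\varphi_i$,
\[
\EE\Big[\prod_i\varphi_i(\lambda_{e_i})\,\Big|\,\widehat\pi\Big]\le2\prod_i\EE\varphi_i(\Gamma),\qquad\text{where }\PP(\Gamma\ge j)=p^j\quad(j\in\N).
\]
In particular, whp $\lambda_e\le2\ell$ for all $e$.
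\end{lemma}

\begin{proof}
A vertex of degree two can be added to a pairing of $n$ half-edges in $n+1$ ways: inside an edge with either orientation, or as an isolated loop. So every kernel arises from $(N-1)(N-3)\cdots(\widehat N+1)$ pairings.

To count those with $\lambda_{e_i}\ge j_i$ for all $i$, choose and orient the first $j_i$ vertices on each $e_i$. Removing them leaves an arbitrary pairing of $N-2j$ half-edges with the same kernel, where $j=\sum j_i$. The conditional probability of the event is therefore $\beta_j$. Each factor in \eqref{beta} is at most $pN/(N-1)$, and is at most $p$ once $i\ge\kappa/2$. Hence $\beta_j\le2p^j$.

The inequality follows on writing each $\varphi_i$ as a non-negative combination of indicators of half-lines. The last claim is a union bound, since $p^{2\ell}=N^{-2}$.
\end{proof}

For $x\in\hX$ and $R\ge1$, let $\cT_x(R)$ be the set of kernel paths from $x$ of weight at least $1/R$, including the trivial path. Ordered by extension, it is a tree. All one-step extensions of a path have the same weight, so every node has either no children or at least two. The leaves have total weight at most one. Consequently,
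\begin{equation}\label{size}
|\cT_x(R)|\le2R .
\end{equation}
Let $B_x(R)$ be the subgraph of the kernel formed by the vertex of $x$ and the edges crossed by these paths. We call $x\in\hX$ a \emph{root} if $B_x(L^{10})$ is a tree.

\begin{proposition}[Reaching a root]\label{pr:reach}
Whp, from every $x\in\hX$, the walk visits a root within $C\gamma$ steps with probability at least $1-\eps$.
\end{proposition}

\begin{proposition}[Mixing from a root]\label{pr:mix}
There is an integer $T\le t+\ell+h+C\gamma$ such that whp every root $x$ satisfies $\cD_x(T)\le F(t)+6\eps$.
\end{proposition}

Every half-edge $y$ outside the cycle components is reached deterministically from some $x\in\hX$, say in $i\ge0$ steps. Then $\cD_y(u)=\cD_x(u+i)\le\cD_x(u)$. So it suffices to consider starting points in $\hX$. For these, \eqref{upper} follows from the two propositions, the strong Markov property and the monotonicity of $\cD_x$.

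\begin{proof}[Proof of Proposition \ref{pr:reach}]
Let $R=N^{o(1)}$. Go through the paths of $\cT_x(R)$ by increasing length, and reveal the $\widehat\pi$-partner of the last half-edge of each. By \eqref{size} this forms at most $2R$ pairs. An edge leading to a vertex with $d(v)>R$ does not belong to $B_x(R)$. Hence the number of independent cycles in $B_x(R)$ is at most the number of pairings that lead to an already visited vertex with $d(v)\le R$. Each pairing does so with conditional probability $O(R^2/\widehat N)$. Thus $B_x(R)$ contains a cycle with probability $O(R^3/\widehat N)$, and more than one with probability $O(R^6/\widehat N^2)$.

Fix $r=r(\eps)$ with $2^{1-r}\le\eps/2$, and take $R=L^{32r+10}$. By these estimates and Lemma \ref{lm:kernel}, the following hold whp:
\begin{enumerate}
\item there are at most $L^{31}$ non-roots;
\item every kernel edge containing a non-root has $\lambda_e\le32\log L/\log(1/p)$;
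\item no $B_x(R)$ contains more than one cycle.
\end{enumerate}
By (2) and \eqref{params}, it is enough to show that $\bP_x(\widehat X_r\text{ is not a root})\le\eps$ for all $x\in\hX$.

For $1\le i\le r$, the law of $\widehat X_i$ restricted to $\{d(\widehat X_i)>L^{32}\}$ has atoms of size at most $L^{-32}$. This bound is preserved by the doubly stochastic matrix $\widehat P$. By (1), the trajectories that meet such a degree and end at a non-root have total probability at most $r/L$.

Any other trajectory $(\widehat X_0,\dots,\widehat X_r)$ has weight at least $L^{-32r}$, so $B_{\widehat X_r}(L^{10})\subseteq B_x(R)$. If $\widehat X_r$ is not a root, the trajectory can be extended inside $B_x(R)$ to a path whose last edge lies on the unique cycle. Such a path must follow the geodesic to the cycle and then turn around it in one of two directions. This leaves at most two trajectories, each of weight at most $2^{-r}$.
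\end{proof}

\section{The exposure process}\label{sec:exposure}

We turn to Proposition \ref{pr:mix}. Fix $x\in\hX$. Go through the paths of $\cT_x(L)$ by increasing length, and reveal the kernel edge leaving the last half-edge of each, together with its vertices of degree two. Let $\cE_x\subseteq\cX$ be the set of half-edges paired in this way. Given the revealed pairs, the pairing of $\cX\setminus\cE_x$ is uniform.

For the walk from $x$, put
\[
M_k:=\prod_{i=1}^kd(\widehat X_i),\qquad\rho(R):=\min\{k:M_k>R\},\qquad\rho:=\rho(L).
\]
Let $S$ be the sum of the $\lambda_e$ over the first $\rho$ kernel steps, so that $X_{\rho+S}=\widehat X_\rho$. Define
\[
\nu_k(y):=\bP_x(\rho+S=k,\ \widehat X_\rho=y)\,\mathbf 1_{y\notin\cE_x}.
\]
These measures depend only on the revealed pairs. We write $|\nu|$ for the mass of a measure $\nu$. The proof rests on four lemmas.

\begin{lemma}\label{lm:exit}
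There is a deterministic integer $0\le T_0\le\ell+h+C\gamma$ such that whp every root $x$ satisfies
\begin{equation}\label{goodx}
|\cE_x|\le L^2,\qquad\max_{k,y}\nu_k(y)\le\frac1L,\qquad\sum_{k\le T_0}|\nu_k|\ge1-3\eps .
\end{equation}
\end{lemma}

\begin{lemma}\label{lm:two}
Condition on the pairs formed by a set $\cE$ of at most $L^2$ half-edges. Let $\nu$ be a measure on $\cX\setminus\cE$ with $|\nu|\le1$ and $\max\nu\le1/L$. If $j\ge1$ and $t+j\le L^2$, then
\[
\EE\sum_{y\in\cX}\Big(\frac{|\nu|}N-\nu P^{t+j}(y)\Big)_+\le|\nu|F(t)+3\ee^{-j/(16\kappa)}+\frac2{\sqrt L}.
\]
\end{lemma}

\begin{lemma}\label{lm:influence}
Let $T<L^2$, and let $g_x(e)$ be the $\bP_x$-probability that the edge $e$ of $G$ is crossed in the first $T$ steps. Whp every root $x$ satisfies
\[
\sum_{e\not\subseteq\cE_x}g_x(e)^2\le\frac{24}{K\log N}.
\]
\end{lemma}

\begin{lemma}\label{lm:tal}
Let $\pi$ be a uniform pairing of a finite set, let $A$ be a non-empty set of pairings, and let $s>0$. With probability at least $1-\ee^{-s/16}/\PP(A)$, the following holds. For all non-negative weights $g(e)$ on the pairs of $\pi$, there is $\pi'\in A$ with
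\[
\sum_{e\in\pi\setminus\pi'}g(e)\le\Big(2s\sum_{e\in\pi}g(e)^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{pr:mix}]
Let $j_0:=\lceil16\kappa\log(200\kappa/\eps)\rceil$ and $T:=t+T_0+j_0$. By \eqref{params} and $h\le\log_2\log N$, we have $j_0\le C\gamma$, $T_0=o(\sqrt L)$ and $T=O(L)$.

Fix $x\in\hX$ and condition on an outcome of the exposure process for which \eqref{goodx} holds. By the Markov property, $P^T(x,\cdot)\ge\sum_{k\le T_0}\nu_kP^{T-k}$. Applying Lemma \ref{lm:two} to each $\nu_k$ gives
\[
\EE\,\cD_x(T)\le3\eps+F(t)+\sum_{j\ge j_0}3\ee^{-j/(16\kappa)}+\frac{2(T_0+1)}{\sqrt L}\le F(t)+4\eps .
\]
Let $A$ be the set of pairings of $\cX\setminus\cE_x$ for which $\cD_x(T)\le F(t)+5\eps$. By Markov's inequality, its conditional probability is at least $\eps/2$. So the conclusion of Lemma \ref{lm:tal} with $s=48\log N$ fails with conditional probability at most $2/(\eps N^3)$. By a union bound, whp it holds for every $x$ satisfying \eqref{goodx}.

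On this event and those of Lemmas \ref{lm:exit} and \ref{lm:influence}, let $x$ be a root and take the weights $g_x$. We obtain a pairing $\pi'$ which agrees with $\pi$ on $\cE_x$, whose restriction to $\cX\setminus\cE_x$ lies in $A$, and for which
\[
\sum_{e\in\pi\setminus\pi'}g_x(e)\le\Big(96\log N\cdot\frac{24}{K\log N}\Big)^{1/2}=\eps .
\]
The walks from $x$ under $\pi$ and $\pi'$ can be coupled to agree until the former crosses an edge of $\pi\setminus\pi'$. The two values of $\cD_x(T)$ therefore differ by at most $\eps$.
\end{proof}

\section{Proof of Lemma \ref{lm:exit}}\label{sec:exit}

We work on the event that all $\lambda_e\le2\ell$. By \eqref{size}, $|\cE_x|\le4L(2\ell+1)\le L^2$.

\subsection*{The exit law}
Let $x$ be a root. Since $B_x(L^{10})$ is a tree, two paths in $\cT_x(L^{10})$ that end at the same vertex agree up to their final choice of half-edge. This has two consequences.
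\begin{itemize}
\item[(R1)] Distinct paths in $\cT_x(L^{10})$ end at distinct half-edges.
\item[(R2)] Suppose that a non-trivial path in $\cT_x(L^{10})$ ends at $y$ with $d(y)\le L^2$, and that a path in $\cT_x(L)$ ends at $y'$. Then $\widehat\pi(y')\ne y$.
\end{itemize}
Indeed, if (R2) failed, the second path would extend to a path in $\cT_x(L^3)$ entering the vertex of $y$ through $y$. The first path enters that vertex through another half-edge, which is a contradiction. In particular, the kernel edges revealed for distinct paths in $\cT_x(L)$ are distinct.

For $1\le R\le L^5$ we have
\begin{equation}\label{atoms}
\max_y\bP_x(\widehat X_{\rho(R)}=y)\le1/R .
\end{equation}
If $d(y)>R$, the vertex of $y$ is entered at most once by time $\rho(R)$, and $y$ is then chosen with probability at most $1/d(y)$. If $d(y)\le R$, any path realising the event lies in $\cT_x(R^2)$. It is unique by (R1), and its weight is less than $1/R$. This proves \eqref{atoms}, and hence the second bound in \eqref{goodx}.

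If $d(\widehat X_\rho)\le L^2$, then (R1) and (R2) show that $\widehat X_\rho\notin\cE_x$. Otherwise the last choice is made among more than $L^2$ half-edges, of which at most $4L$ belong to $\cE_x$. So $\bP_x(\widehat X_\rho\in\cE_x)\le4/L\le\eps$. It remains to show that, whp, every root satisfies
\begin{equation}\label{twobounds}
\bP_x(\rho>h+C\gamma)\le\eps,\qquad\bP_x(S>\ell+C\gamma)\le\eps .
\end{equation}

\subsection*{The number of kernel steps}
Give the value $i$ the \emph{cost} $c(i):=-\log\PP(\widehat D\le i)$. Then $\PP(c(\widehat D)>u)\le\ee^{-u}$, so $\EE\,\ee^{c(\widehat D)/2}\le2$. Define
\[
\Sigma_x:=\sum_{(x_0,\dots,x_k)\in\cT_x(\log N)}c\big(d(\widehat\pi(x_k))\big).
\]
Reveal these partners one at a time. If $x$ is a root, each term comes from a new pairing, and there are at most $2\log N$ terms. Given the past, a new partner $z$ satisfies $\EE\,\ee^{c(d(z))/2}\le2\widehat N/(\widehat N-4\log N)\le3$. Thus
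\[
\PP(x\text{ is a root},\ \Sigma_x>10\log N)\le3^{2\log N}N^{-5}=o(1/N).
\]
So whp $\Sigma_x\le10\log N$ for every root $x$.

Let $\rho_0:=\rho(\log N)$ and $d_k:=d(\widehat X_k)$. A path of length $k$ has probability $1/M_k$, so
\[
\bE_x\sum_{k<\rho_0}M_k\,c(d_{k+1})=\Sigma_x .
\]
Take $r:=\lceil\log_2(10/\eps)\rceil$. With $\bP_x$-probability at least $1-\eps$, the sum on the left is at most $2^r\log N$. Fix a trajectory with this property, put $n:=\rho_0-1$, and suppose that $n\ge r$.

For the process $Z$, consider the event that, for each $0\le i<n-r$, every individual of generation $i$ has at most $d_{r+i+1}$ children. On this event $Z_i\le M_{r+i}/M_r$ for all $i\le n-r$. In particular $Z_{n-r}\le\log N$. The event has probability at least
\[
\exp\Big(-\frac1{M_r}\sum_{k=r}^{n-1}M_k\,c(d_{k+1})\Big)\ge\frac1N,
\]
because $M_r\ge2^r$. By the definition of $h$, we conclude that $n-r\le h$. So in all cases $\rho_0\le h+r+1$. Since $\rho\le\rho_0+\lceil\log_2(L/\log N)\rceil$, the first bound in \eqref{twobounds} follows.

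\subsection*{The number of vertices of degree two}
Assume $p>0$. Condition on $\widehat\pi$, and let $x$ be a root. Let $\bar S$ be defined like $S$, with $\lambda_e\wedge2\ell$ in place of $\lambda_e$. Whp $\bar S=S$ for every trajectory from every $x$. Now take
\[
r:=\lceil\log_2(2/\eps^2)\rceil,\qquad s:=(r+3)\frac{\log L}{\log(1/p)}\le C\gamma .
\]
Run two independent kernel walks from $x$, each up to its own time $\rho\le1+\log_2L$. Their edge sequences share an initial segment, and all their other edges are distinct. They share more than $r$ edges with probability at most $2^{-r}\le\eps^2/2$. Let $W_x$ be the probability, given $\pi$, that they share at most $r$ edges and that both have $\bar S\ge\ell+s$.

Fix two trajectories sharing at most $r$ edges. Let $S_0$ be the sum of $\lambda_e\wedge2\ell$ over the common edges, and let $S_1,S_2$ be the sums over the two remaining parts. If both have $\bar S\ge\ell+s$, then $S_0+(S_1+S_2)/2\ge\ell+s$. Note that
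\[
\EE\,p^{-(\Gamma\wedge2\ell)}\le2\ell+2\le L,\qquad\EE\,p^{-\Gamma/2}=1+\sqrt p\le2 .
\]
By Markov's inequality and Lemma \ref{lm:kernel},
\[
\EE[W_x\mid\widehat\pi]\le2p^{\ell+s}\,L^r\,2^{2(1+\log_2L)}=\frac8{LN}.
\]
So whp $W_x\le\eps^2/2$ for every root, and then $\bP_x(\bar S\ge\ell+s)^2\le\eps^2$. This proves the second bound in \eqref{twobounds}, and the lemma.

\section{Proof of Lemma \ref{lm:two}}\label{sec:two}

Write $T=t+j$ and $\eta:=L^8N^{-1/3}=o(1/L)$. Call a vertex \emph{big} if $d(v)>N^{2/3}$. A path $(x_0,\dots,x_T)$ is \emph{good} if
\begin{itemize}
\item[(a)] $\prod_{i=1}^td(x_i)\ge N/\log N$;
\item[(b)] $\prod_{i=t+1}^Td(x_i)\ge2^{j/(2\kappa)}$;
\item[(c)] its $T$ edges are distinct and avoid $\cE$, and only big vertices are visited more than once.
\end{itemize}
Start the walk from $\nu$, killing it at time $0$ with probability $1-|\nu|$. Let $\psi(y)$ be the probability, given $\pi$, that its path is good and ends at $y$. Put $a:=|\nu|(1-F(t))$.

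By Chernoff's bound, a binomial variable with parameters $j$ and $1/\kappa$ is below $j/(2\kappa)$ with probability at most $\ee^{-j/(8\kappa)}$. Lemma \ref{lm:coupling} then gives
\begin{equation}\label{first}
\EE|\psi|\ge a-\ee^{-j/(8\kappa)}-O(\eta).
\end{equation}
We will prove that
\begin{equation}\label{second}
N\,\EE\sum_y\psi(y)^2\le a^2+\frac1L+3\cdot2^{-j/(2\kappa)}+O(\eta).
\end{equation}
Together, \eqref{first} and \eqref{second} yield
\[
N\,\EE\sum_y\Big(\psi(y)-\frac aN\Big)^2\le5\ee^{-j/(8\kappa)}+\frac2L .
\]
Since $\nu P^T\ge\psi$, the sum in the lemma is at most $|\nu|-a+\sum_y|\psi(y)-a/N|$. The lemma follows by the Cauchy--Schwarz inequality.

The expectation in \eqref{second} is the probability that two walks $X,X'$ from $\nu$, independent given $\pi$, are both good and satisfy $X_T=X_T'$. Generate $X$ first and $X'$ second, revealing pairs as they are needed. Suppose that $X$ is good, and let $H$ be the set of the $2T$ half-edges in the edges it crosses. We distinguish two cases.

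\subsection*{The second walk crosses an edge outside $H$}
Given $X$, define a \emph{backward walk} as follows. Let $Y_1$ be a uniform neighbour of $X_T$. As long as $Y_i\in H$, let $Y_{i+1}$ be a uniform neighbour of $\pi(Y_i)$. Let $\zeta$ be the first index with $Y_\zeta\notin H$. Thus $\PP(\zeta=k\mid X)$ is the sum of $\prod_{i\le k}1/d(y_i)$ over all possible backward trajectories $(y_1,\dots,y_k)$ that first leave $H$ at step $k$.

For $1\le k\le T$, let $E_k$ be the event that $X'$ is good, that $X'_T=X_T$, and that the last edge of $X'$ outside $H$ is crossed at step $T-k+1$. On $E_k$, the half-edges $y_i:=\pi(X'_{T-i})$, $1\le i\le k$, form one of these backward trajectories. Moreover, by (c), $X'_{T-k}$ is still unpaired at time $T-k$.

Condition on $X$ and on the history of $X'$ up to that time. The half-edge $X'_{T-k}$ is paired with a given $y_k$ with probability at most $1/(N-|\cE|-4T)$. The walk must then choose $\pi(y_{k-1}),\dots,\pi(y_1),X_T$ in turn, which has probability $\prod_{i\le k}1/d(y_i)$. So the conditional probability of $E_k$ is at most
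\[
\frac{1+O(\eta)}N\,\PP(\zeta=k\mid X).
\]
Let $\mathcal A$ be the event that $X$ is not killed and satisfies (a), and define $\mathcal A'$ likewise for $X'$. If $k\le j$, then $\mathcal A'$ is determined by time $T-k$, and $E_k\subseteq\mathcal A'$. Summing over $k$, we get
\begin{equation}\label{merge}
N\sum_{k=1}^T\PP(E_k\mid X)\le(1+O(\eta))\big(\PP(\mathcal A'\mid X)+\PP(\zeta>j\mid X)\big).
\end{equation}

Until it meets a big vertex, the backward walk can stay in $H$ only by retracing $X$. At a big vertex it stays in $H$ with probability at most $2TN^{-2/3}$. By (b), it follows that
\[
\PP(\zeta>j\mid X)\le2^{-j/(2\kappa)}+O(\eta).
\]
The two walks start at the same half-edge with probability at most $1/L$, so Lemma \ref{lm:coupling} gives $\PP(\mathcal A\cap\mathcal A')\le a^2+1/L+O(\eta)$. Integrating \eqref{merge} over good $X$, we see that this case contributes at most $a^2+1/L+2^{-j/(2\kappa)}+O(\eta)$ to \eqref{second}.

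\subsection*{The second walk crosses only edges of $H$}
Since $X'$ is good, it crosses each of the $T$ edges of $H$ exactly once. Suppose first that $X'$ is at a big vertex at two or more of the times $1,\dots,T$. At each of these times it must choose a half-edge in $H\cup\{X_T\}$. This has probability at most
\[
T^2(2T+1)^2N^{-4/3}=O(\eta/N).
\]

Otherwise, by (c), the vertices of $X_1',\dots,X'_T$ are distinct. The graph formed by $H$ is then a simple path, a cycle, or a cycle with one pendant path. In such a graph, at most two trajectories cross every edge exactly once and end at $X_T$. By (a) and (b), a given good trajectory is followed by $X'$ with probability at most
\[
\frac1L\cdot\frac{\log N}N\,2^{-j/(2\kappa)}\le\frac{2^{-j/(2\kappa)}}N .
\]
So this case contributes at most $2\cdot2^{-j/(2\kappa)}+O(\eta)$. This completes the proof of \eqref{second}.

\section{Proof of Lemma \ref{lm:influence}}\label{sec:influence}

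Assume that all $\lambda_e\le2\ell$, and let $x$ be a root. For $y\in\hX$, put
\[
\widehat g(y):=\bP_x(\widehat X_k=y\text{ for some }\rho\le k\le T).
\]
Consider an edge $e\not\subseteq\cE_x$ with $g_x(e)>0$. It is part of an unrevealed kernel edge $\{y,\widehat\pi(y)\}$. The first $\rho$ kernel steps use only revealed edges, so $g_x(e)\le\widehat g(y)+\widehat g(\widehat\pi(y))$. Each kernel edge consists of at most $2\ell+1$ edges of $G$. Hence
\[
\sum_{e\not\subseteq\cE_x}g_x(e)^2\le2(2\ell+1)\|\widehat g\|_2^2 .
\]

Write $\widehat g\le g_1+g_2$, where $g_1$ accounts for the visits before time $\rho(L^5)$ and $g_2$ for the others. By (R1), $g_1(y)$ is at most the weight of a single path. Therefore
\[
\|g_1\|_2^2\le\bE_x\sum_{k\ge\rho}\frac1{M_k}\le\frac2L .
\]
Let $\nu'$ be the law of $\widehat X_{\rho(L^5)}$. Then $g_2\le\sum_{i=0}^T\nu'\widehat P^i$. By \eqref{atoms}, $\|\nu'\|_2\le L^{-5/2}$. Being doubly stochastic, $\widehat P$ does not increase the Euclidean norm, so $\|g_2\|_2\le(T+1)L^{-5/2}\le(1+o(1))L^{-1/2}$. Thus $\|\widehat g\|_2^2\le6/L$. The lemma follows, since $12(2\ell+1)/L\le24/(K\log N)$.

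\section{Proof of Lemma \ref{lm:tal}}\label{sec:tal}

For a permutation $\theta$ of $\{1,\dots,n\}$ and a non-empty set $B$ of permutations, let $f(\theta,B)$ be the squared Euclidean distance from the origin to the convex hull of the vectors $(\mathbf 1_{\theta(i)\ne\theta'(i)})_{i\le n}$, $\theta'\in B$. Talagrand \cite[Theorem 5.1]{Tal} proved that, for uniform $\theta$,
\[
\EE\exp\big(f(\theta,B)/16\big)\le1/\PP(B).
\]
Label the ground set by $1,\dots,n$ and realise $\pi$ as the set of pairs $\{\theta(2i-1),\theta(2i)\}$. Let $B$ be the preimage of $A$. With probability at least $1-\ee^{-s/16}/\PP(A)$ we have $f(\theta,B)\le s$.

On this event, give both positions of each pair $e$ the weight $g(e)$. By the Cauchy--Schwarz inequality, some $\theta'\in B$ differs from $\theta$ on positions of total weight at most $(2s\sum_eg(e)^2)^{1/2}$. Let $\pi'$ be the pairing given by $\theta'$. If $e\in\pi\setminus\pi'$, then $\theta$ and $\theta'$ differ at one of the two positions of $e$. The lemma follows, and the proof of Theorem \ref{thm:main} is complete.

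\section{Proof of the corollaries}\label{sec:cor}

Write $\xi:=\log D$, $a:=\log(N/\log N)$ and $n:=\log N/\mu$. With $\Xi_t:=\sum_{i\le t}\log D_i$, we have $F(t)=\PP(\Xi_t<a)$ for $t\in\N$. Since $0\le\xi\le\log N$, we have $\sigma^2\le\mu\log N$. Hence
\[
\omega_\star\le n\le(1+o(1))t_\star,\qquad\sigma^2/\mu^2=\omega_\star^2/n\le\omega_\star .
\]

\begin{proof}[Proof of Corollary \ref{cor:cutoff}]
Let $t=a/\mu+u$ be a non-negative integer, with $u\ne0$. By Chebyshev's inequality,
\[
\PP\big(|\Xi_t-\mu t|\ge\mu|u|\big)\le\frac{\sigma^2t}{\mu^2u^2}\le\frac{\omega_\star^2}{u^2}+\frac{\omega_\star}{|u|}.
\]
So $\tau=a/\mu+O_\PP(1+\omega_\star)$, and Theorem \ref{thm:main} gives the first assertion. By \eqref{params}, $\gamma=o(t_\star)$ whenever $t_\star\to\infty$. Thus $1+\omega_\star\ll t_\star$ implies cutoff.

Suppose now that this condition fails. If $t_\star$ is bounded along a subsequence, then so are $\omega_\star$ and $\gamma$. The mixing times are then bounded in probability, and there is no cutoff. Otherwise, along a subsequence, $n\asymp t_\star\to\infty$ and $\sigma^2\ge2c\mu\log N$ for some constant $c>0$. From
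\[
\sigma^2\le\EE\xi^2\le c\mu\log N+(\log N)^2\,\PP(\xi>c\log N)
\]
we get $\PP(\xi>c\log N)\ge c/n$. With probability bounded away from zero, $\lceil1/c\rceil$ such increments occur in the first $n/8$ steps. Hence $F(n/8)\le1-2\delta$ for some constant $\delta>0$. On the other hand, Markov's inequality gives $1-F(n/4)\le\mu n/(4a)\le1/3$. By Theorem \ref{thm:main}, whp
\[
\tmix(1/2)-\tmix(1-\delta)\ge n/9 .
\]
Since $\tmix(1/2)=O_\PP(n)$, there is no cutoff.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gauss}]
As $\omega_\star\gg\gamma$, Theorem \ref{thm:main} shows that the stated convergence is equivalent to
\begin{equation}\label{clt}
F(a/\mu+\lambda\omega_\star)\to\Phi(\lambda)\qquad\text{for all }\lambda\in\mathbb R .
\end{equation}
Each of \eqref{clt} and \eqref{lindeberg} implies $\omega_\star\ll n$. For \eqref{clt}, this is because $F=1$ on the negative half-line. Under \eqref{lindeberg}, for every $\delta>0$,
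\[
(1-o(1))\sigma^2\le\delta\mu\omega_\star\,\EE|\xi-\mu|\le2\delta\mu^2\omega_\star ,
\]
so that $\omega_\star^2/n=\sigma^2/\mu^2\ll\omega_\star$.

We may therefore assume $1\ll\omega_\star\ll n$. Let $t_0:=\lfloor a/\mu\rfloor$, so that $t_0\sim n\to\infty$ and $\sigma\sqrt{t_0}\sim\mu\omega_\star$. For $t=\lfloor a/\mu+\lambda\omega_\star\rfloor$, the difference $\Xi_t-\Xi_{t_0}$ has mean $(\lambda+o(1))\mu\omega_\star$ and variance $O(\sigma^2\omega_\star)=o(\mu^2\omega_\star^2)$. So \eqref{clt} holds if and only if $(\Xi_{t_0}-\mu t_0)/(\sigma\sqrt{t_0})$ converges in law to a standard normal variable. By the Lindeberg--Feller theorem, this is equivalent to \eqref{lindeberg}.
\end{proof}

\end{document}
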